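\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bs}{Bs}

\title[Fundamental divisors without subadjunction]{Fundamental divisors in index $n-3$\\ without subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Gorenstein canonical Fano $n$-fold of index $n-3$.
Floris showed that its general fundamental divisor, if there is one, has canonical singularities.
We prove this from Kawamata--Viehweg vanishing and Riemann--Roch, without subadjunction.
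We also obtain her bound $h^0(X,H)\geq n-2$ by one argument for all $n\geq4$,
which needs neither classification nor stability of the tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$ with Gorenstein canonical singularities and $-K_X$ ample.
Its \textit{index} is the largest integer $r$ such that $-K_X\sim rH$ for a Cartier divisor $H$,
and this $H$ is the \textit{fundamental divisor}.
To study $X$ by induction on $n$, one needs $|H|$ to contain a member with mild singularities.

Ambro \cite{Ambro} gave a unified treatment of this problem for $r>n-3$.
For $r=n-3$, Kawamata \cite{Kaw} dealt with fourfolds and Floris \cite{Floris} with higher dimensions.
We give simpler proofs of both main theorems of \cite{Floris}.

\begin{teo}\label{main1}
Let $H$ be the fundamental divisor of a Gorenstein canonical Fano variety $X$ of dimension $n\geq4$ and index $n-3$.
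If $|H|\neq\emptyset$, then a general $Y\in|H|$ is a normal variety with canonical singularities.
\end{teo}

\begin{teo}\label{main2}
Let $H$ be the fundamental divisor of a Fano manifold $X$ of dimension $n\geq4$ and index $n-3$.
Then $h^0(X,H)\geq n-2$.
\end{teo}

The proof of Theorem \ref{main1} in \cite{Floris} is the only one we know of.
It finds a minimal log canonical center $W$ in the base locus of $|H|$.
It makes $W$ into a klt pair by Kawamata's subadjunction theorem \cite{Kawsub}, which rests on the positivity of Hodge bundles,
and then quotes two non vanishing theorems from \cite{Kaw}.
We keep the classical Kawamata--Reid--Shokurov method of lifting a section from $W$, but we construct no boundary on $W$.
All we need is an upper bound for the degree of $K_W$ on a general curve section $C$.
If that bound failed, the vanishing theorem would give $H^1(C,K_C)=0$.
A finite difference of the Hilbert polynomial then produces the section;
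this last computation is a short form of \cite[\S3, Lemma 2]{Ambro}.
The inputs are resolution of singularities, Kawamata--Viehweg vanishing, Riemann--Roch and,
for $n=4$ only, the fact that a surface with $\chi(\cO)<0$ is ruled.

Floris proved Theorem \ref{main2} assuming $T_X$ semistable when $n=6,7$.
For $n\geq8$ she used the stability theorem of Hwang and Mok and a classification theorem of Wi\'sniewski.
J.~Liu \cite{LiuJ} removed the assumption, using further classification results and a bound for $c_2$ in Picard number one.
H.~Liu \cite{LiuH} gave another argument for $n\leq7$, which allows singularities, and followed \cite{Floris} for $n\geq8$.
Like these authors we use Riemann--Roch and Bogomolov's inequality.
We replace the case distinctions, the stability theorem and the classification by one count of jets (Proposition \ref{product}).
That count is valid on any normal variety, so we also get the following.

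\begin{cor}\label{singular}
The bound $h^0(X,H)\geq n-2$ holds for every Gorenstein canonical Fano variety of dimension $n\geq4$ and index $n-3$.
In particular the hypothesis $|H|\neq\emptyset$ of Theorem \ref{main1} is always satisfied.
\end{cor}

For $n\leq7$ this is \cite[Theorem 4.5]{LiuH}. For singular $X$ and $n\geq8$ it seems to be new.
Sections 3 and 4 are independent of each other, and the corollary is not used in the proof of either theorem.

\section{Preliminaries}

Varieties are defined over $\mathbb{C}$, and the terminology for singularities is that of \cite{KM}.
For a polynomial $P$ we put $\nabla P(t)=P(t)-P(t-1)$, so that
\[
\nabla^kP(1)=\sum_{j=0}^k(-1)^j\binom kj P(1-j).
\]

\begin{defi}
A fractional boundary on a smooth variety is a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.
\end{defi}

\begin{teo}[Kawamata--Viehweg, see {\cite[Theorem 1-2-3]{KMM}}]\label{KV}
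Let $g\colon V\to T$ be a surjective morphism of projective varieties with $V$ smooth.
Let $N$ be a divisor and $B$ a fractional boundary on $V$ such that $N-K_V-B$ is $g$-nef and $g$-big.
Then $R^ig_*\cO_V(N)=0$ for $i>0$. If $T$ is a point, this reads $H^i(V,N)=0$.
\end{teo}

We recall two standard consequences.

\begin{lem}\label{dual}
For $g\colon V\to T$ as above and $D$ an ample Cartier divisor on $T$, we have $H^i(V,-g^*D)=0$ for $i<\dim T$.
\end{lem}
\begin{proof}
If $\dim V=\dim T$, use Theorem \ref{KV} and Serre duality.
Otherwise a smooth very ample divisor $S\subset V$ maps onto $T$.
Kodaira vanishing for $-g^*D-S$ embeds our group in $H^i(S,-g^*D)$, and we conclude by induction.
\end{proof}

\begin{lem}\label{normal}
Let $f\colon X'\to X$ be a resolution of a normal variety and $E\subset X'$ a smooth, possibly disconnected, divisor.
Let $A$ be an effective exceptional divisor having no component in common with $E$.
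If $R^1f_*\cO_{X'}(A-E)=0$, then $W=f(E)$ is normal and $f_*\cO_E(A)=\cO_W$.
\end{lem}
\begin{proof}
The map $\cO_X=f_*\cO_{X'}(A)\to f_*\cO_E(A)$ is onto.
It factors through the inclusions $\cO_W\subseteq f_*\cO_E\subseteq f_*\cO_E(A)$, so both are equalities.
Since $E$ is normal, so is $W$.
\end{proof}

\begin{defi}
Let $H$ be an ample Cartier divisor on a normal projective $n$-fold $X$.
The slope of a torsion free sheaf $\cG$ is
\[
\mu(\cG)=\frac{c_1(\cG)H^{n-1}}{\rk(\cG)\,H^n}.
\]
We write $\mu_1\geq\dots\geq\mu_n$ for the slopes of the Harder--Narasimhan quotients of $T_X$,
each repeated as many times as the rank of the quotient.
\end{defi}

We use three classical facts, all to be found in \cite[Chapters 3 and 7]{HL}.
\begin{itemize}
\item A semistable sheaf remains semistable on a general complete intersection curve of suitable high multiples of $H$ (Mehta--Ramanathan).
\item On a smooth curve, tensor products and symmetric powers of semistable bundles are semistable.
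\item If $X$ is smooth and $\cG$ is semistable, then $2\ch_2(\cG)H^{n-2}\leq c_1(\cG)^2H^{n-2}/\rk(\cG)$ (Bogomolov).
\end{itemize}
By the Hodge index theorem, the right side of Bogomolov's inequality is at most $\rk(\cG)\mu(\cG)^2H^n$.
Summing over the Harder--Narasimhan quotients, as in \cite{Miy,Langer}, we get for smooth $X$
\begin{equation}\label{bog}
2\ch_2(T_X)H^{n-2}\leq(\mu_1^2+\dots+\mu_n^2)H^n.
\end{equation}

\section{Non vanishing of $H^0(X,H)$}

The first lemma is the Riemann--Roch formula of \cite{Floris}, with a shorter derivation.

\begin{lem}\label{RR}
For $X$ and $H$ as in Theorem \ref{main2},
\[
h^0(X,H)=n-3+\frac{(n+1)H^n-2\ch_2(T_X)H^{n-2}}{24}.
\]
\end{lem}
\begin{proof}
Let $P(t)=\chi(X,tH)$.
Kodaira vanishing gives $P(t)=h^0(X,tH)$ for integers $t>3-n$, and Serre duality gives $P(3-n)=(-1)^n$.
Hence $\nabla^{n-2}P(1)=h^0(X,H)-(n-2)+1$.
On the other hand $\td(X)=e^{(n-3)H/2}\bigl(1-\frac1{12}\ch_2(T_X)+\cdots\bigr)$, so
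\begin{align*}
\nabla^{n-2}P(1)&=\int_Xe^H(1-e^{-H})^{n-2}\td(X)\\
&=\int_Xe^{H/2}\Bigl(H+\frac{H^3}{24}\Bigr)^{n-2}\Bigl(1-\frac{\ch_2(T_X)}{12}\Bigr)
=\frac{n+1}{24}H^n-\frac{\ch_2(T_X)H^{n-2}}{12}.\qedhere
\end{align*}
\end{proof}

By \eqref{bog}, it remains to prove that $\sum\mu_i^2<n+1$.
The lower bound that we need for the slopes is well known, see \cite[Theorem 1.3]{Pet}.

\begin{lem}\label{positive}
For any polarization $H$ of a Fano manifold $X$ we have $\mu_n>0$.
\end{lem}
\begin{proof}
Let $\cG$ be the last Harder--Narasimhan quotient of $T_X$ and $q$ its rank.
Then $\Omega^q_X\otimes\det\cG$ has a nonzero section.
By Yau's theorem \cite{Yau}, $c_1(H)$ contains a K\"ahler form with positive Ricci curvature,
and for this form $\Omega_X^q$ has negative definite mean curvature.
The line bundle $\det\cG$ has a metric of constant mean curvature, of the same sign as $\mu_n$.
A bundle with negative definite mean curvature has no nonzero section \cite[Chapter III, \S1]{Kob}, so $\mu_n>0$.
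\end{proof}

The upper bound comes from jets along the leaves of a foliation.
Such jets are the tool behind the algebraicity theorems of Bost \cite{Bost} and Bogomolov--McQuillan \cite{BM},
though we do not need the leaves to be algebraic.
Similar counts with ordinary jets give volume bounds in \cite{DS,LZ}.
Related bounds on slopes were obtained by a different method in \cite{Hor}.

\begin{prop}\label{product}
Let $H$ be an ample Cartier divisor on a normal projective variety $X$.
Suppose that the Harder--Narasimhan filtration of $T_X$ has a term $\cF$ of rank $k\geq1$, and that $\mu_k>0$. Then
\[
\mu_1\cdots\mu_k\leq\Bigl(1+\frac1k\Bigr)^k.
\]
\end{prop}
\begin{proof}
Let $C$ be a general complete intersection curve on which the Harder--Narasimhan quotients remain semistable.
It lies in the open set $U$ where $X$ is smooth and these quotients are locally free.
We divide all degrees on $C$ by $H\cdot C$, so that restriction to $C$ preserves slopes.
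The map $\cF\otimes\cF\to T_X/\cF$ induced by the Lie bracket vanishes on $C$,
because the source has slopes $\geq2\mu_k$ and the target has slopes $<\mu_k$.
As $C$ is general, the map is zero. Thus $\cF$ defines a holomorphic foliation on $U$.

Let $J^l$ be the vector bundle on $C$ whose fiber at $x$ consists of the $l$-jets at $x$ of sections of $mH$ along the leaf through $x$.
It has a filtration with quotients $S^j\cF^*(mH)|_C$, for $0\leq j\leq l$.
Using the filtration of $\cF$, we refine it to one with semistable quotients.
Their slopes, repeated according to rank, are the numbers
\[
m-\alpha\cdot\mu,\qquad\alpha\in\mathbb{Z}_{\geq0}^k,\quad|\alpha|\leq l,
\]
where $\alpha\cdot\mu=\alpha_1\mu_1+\dots+\alpha_k\mu_k$.
Let $\cE$ be the image of $H^0(X,mH)\otimes\cO_C\to J^l$ and let $N$ be its rank.
The sheaf $\cE$ is globally generated, and the quotients of its induced filtration are subsheaves of those of $J^l$.
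So there is a set $S$ of $N$ distinct multi-indices with
\begin{equation}\label{degree}
0\leq\deg\cE\leq\sum_{\alpha\in S}(m-\alpha\cdot\mu).
\end{equation}

Fix $x\in C$ and let $Z$ be the Zariski closure of the leaf through $x$; then $\dim Z\geq k$.
A section all of whose jets along the leaf vanish at $x$ is zero on $Z$.
Taking $m$ large and then $l$ large, we therefore have
$N\geq h^0(Z,mH)\geq m^k/k!-O(m^{k-1})$.

Put $\lambda=1+1/k$. Adding $Nm/k$ to \eqref{degree} gives
\[
\frac{Nm}{k}\leq\sum_{\alpha\in\mathbb{Z}_{\geq0}^k}\max(\lambda m-\alpha\cdot\mu,\,0).
\]
Divide by $m^{k+1}$ and let $m\to\infty$:
\[
\frac1{k\cdot k!}\leq\int_{\mathbb{R}_{\geq0}^k}\max(\lambda-u\cdot\mu,\,0)\,du
=\frac{\lambda^{k+1}}{(k+1)!\,\mu_1\cdots\mu_k}.
\]
This says that $\mu_1\cdots\mu_k\leq\lambda^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Proposition \ref{product}, applied to the first term of the filtration, gives $\mu_1\leq2$.
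Applied to the term that collects the slopes greater than $1$, if there are any, it gives
\[
\sum_{\mu_i>1}(\mu_i-1)\leq\prod_{\mu_i>1}\mu_i-1<2.
\]
The other slopes lie in $[0,1]$ by Lemma \ref{positive}. Since $\sum\mu_i=n-3$,
\[
\sum\mu_i^2=n-3+\sum\mu_i(\mu_i-1)\leq n-3+2\sum_{\mu_i>1}(\mu_i-1)<n+1.
\]
By \eqref{bog} and Lemma \ref{RR}, the integer $h^0(X,H)$ is greater than $n-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{singular}]
Let $X^t\to X$ be a crepant $\Q$-factorial terminal model \cite[\S1.4]{BCHM}.
Let $X'\to X^t$ be a resolution that is an isomorphism over the smooth locus, and let $L$ be the pull-back of $H$ to $X'$.
Since $X^t$ is smooth in codimension two, $(K_{X'}+(n-3)L)L^{n-2}\equiv0$.
Since $X$ has rational singularities, $\chi(X,tH)=\chi(X',tL)$.
Vanishing and duality hold on $X$, so Lemma \ref{RR} holds with $\ch_2(T_{X'})L^{n-2}$ in place of $\ch_2(T_X)H^{n-2}$.

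The same replacement can be made in \eqref{bog}.
Indeed, exceptional divisors have degree zero against $L^{n-1}$.
So the Harder--Narasimhan filtration of $T_X$ induces a saturated filtration of $T_{X'}$ whose quotients are $L$-semistable, with the same slopes.
Bogomolov's inequality is valid for the nef and big polarization $L$ (apply \cite[Lemma 6.5]{KeMM} to the double duals),
and so is the Hodge index theorem.

Finally we use Ou's theorem \cite[Theorem 1.3]{Ou}: on a $\Q$-factorial log canonical projective variety with nef anticanonical divisor,
every torsion free quotient of the tangent sheaf has nonnegative degree for every ample polarization.
We apply it on $X^t$ and let the polarization tend to the pull-back of $H$. This gives $\mu_n\geq0$.
The proof of Theorem \ref{main2} now applies unchanged.
\end{proof}

\section{Singularities of a general element of $|H|$}

The next proposition takes the place of subadjunction and of the non vanishing theorems quoted in \cite{Floris}.
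Its second step is modelled on Koll\'ar's way of deducing semipositivity from vanishing \cite{Kol}.

\begin{prop}\label{nonvan}
Let $g\colon E\to W$ be a morphism from a smooth projective variety onto a normal projective variety of dimension $d$.
Let $H$ be an ample Cartier divisor on $W$, and let $s\geq0$ be a rational number with $s>d-3$.
Suppose that for every small rational $\varepsilon>0$ there are an effective divisor $A$ and a fractional boundary $B$ on $E$ such that
\[
g_*\cO_E(A)=\cO_W\qquad\text{and}\qquad A-K_E-B-(s-\varepsilon)g^*H\ \text{ is ample.}
\]
Then $H^0(W,H)\neq0$.
\end{prop}
\begin{proof}
We may assume $d\geq1$. Put $P(t)=\chi(W,tH)$.

\smallskip
\textit{Step 1: values of $P$.}
By Theorem \ref{KV}, $R^ig_*\cO_E(A)=0$ for $i>0$. So for every integer $t$ the composite
\[
H^i(W,tH)\to H^i(E,tg^*H)\to H^i(E,A+tg^*H)
\]
is an isomorphism.
For $i>0$ and $t\geq\varepsilon-s$ the last group is zero by Theorem \ref{KV}.
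For $i<d$ and $t<0$ the middle group is zero by Lemma \ref{dual}. Therefore
\begin{equation}\label{values}
P(t)=h^0(W,tH)\ \text{ if }t>-s,\qquad(-1)^dP(t)\geq0\ \text{ if }t<0.
\end{equation}
In particular it suffices to show that $P(1)>0$.

\smallskip
\textit{Step 2: for every very ample divisor $D$ on $W$,}
\begin{equation}\label{genus}
(K_W+sH)D^{d-1}\leq0.
\end{equation}
Let $C$ be the intersection of $d-1$ general members of $|D|$. It is a smooth curve in the smooth locus of $W$.
By Bertini's theorem $V=g^{-1}(C)$ is smooth and $B|_V$ is a fractional boundary.
Pushing forward the $d-1$ restriction sequences shows that $g_*\cO_V(A)=\cO_C$ and that the higher direct images vanish. Hence
\[
H^1(V,A|_V+g^*K_C)=H^1(C,K_C)\neq0.
\]
By Theorem \ref{KV}, the $\Q$-divisor $A|_V+g^*K_C-K_V-B|_V$ is not ample.
By adjunction on $C$ and on $V$, it is $\Q$-linearly equivalent to
\[
\bigl(A-K_E-B-(s-\varepsilon)g^*H\bigr)|_V+g^*\bigl((K_W+(s-\varepsilon)H)|_C\bigr).
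\]
The first summand is ample, so the second is not nef. That is, $(K_W+(s-\varepsilon)H)\cdot C<0$.
Letting $\varepsilon\to0$ we get \eqref{genus}.

\smallskip
\textit{Step 3: a finite difference.}
Since $W$ is normal, Riemann--Roch gives
\[
P(t)=\frac{H^d}{d!}t^d-\frac{K_WH^{d-1}}{2(d-1)!}t^{d-1}+\cdots.
\]
Using \eqref{genus} with $D$ a multiple of $H$, we find
\begin{equation}\label{diff}
\nabla^{d-1}P(1)=\frac{(3-d)H^d-K_WH^{d-1}}2\geq\frac{s+3-d}{2}H^d>0.
\end{equation}
If $d\geq3$, then $P(0)=1$ and $P(t)=0$ for $3-d\leq t<0$, by \eqref{values}. So the left side of \eqref{diff} is
\[
P(1)-(d-1)-(-1)^dP(2-d),
\]
and \eqref{values} gives $P(1)>d-1$.
For $d=1$, \eqref{diff} says $P(1)>0$. For $d=2$ it says $P(1)>\chi(\cO_W)$.
We are done unless $d=2$ and $\chi(\cO_W)<0$, which by \eqref{values} can happen only if $s=0$.

\smallskip
\textit{Step 4: the case $d=2$, $\chi(\cO_W)<0$.}
A resolution $S\to W$ has $\chi(\cO_S)\leq\chi(\cO_W)<0$, so it is an irregular ruled surface \cite[Theorem X.4]{Beau}.
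Thus there is a morphism $S\to\Gamma$ onto a smooth curve, with general fiber $F\cong\mathbb{P}^1$ and $H^1(\cO_S)=H^1(\cO_\Gamma)$.
The nonzero subspace $H^1(\cO_W)\subseteq H^1(\cO_S)$ restricts to zero on the normalization of every exceptional curve of $S\to W$.
Pull-back by a finite morphism of smooth curves is injective on $H^1(\cO)$, so no exceptional curve dominates $\Gamma$.
We may therefore view $F$ as a curve in the smooth locus of $W$, with $K_WF=-2$.
For $m\gg0$, \eqref{genus} with $D=mH-F$ gives $mK_WH\leq-2$.
Hence $P(1)=P(-1)-K_WH>0$ by \eqref{values}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
First resolve $X$, with simple normal crossing exceptional divisor.
By Bertini's theorem, over $X\setminus\Bs|H|$ the pull-back of a general $Y\in|H|$ is smooth and transversal to that divisor.
Further blow-ups over $\Bs|H|$ give a log resolution $f\colon X'\to X$ of $(X,Y)$ on which the strict transform $Y'$ of $Y_{\rm red}$ is smooth.
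All the centers can be taken over a subset of codimension at least two in $X$.
So there is an effective exceptional divisor whose negative is $f$-ample.

Let the $E_i$ be the exceptional prime divisors and the components of $Y'$. Write
\[
K_{X'}=f^*K_X+\sum a_iE_i,\qquad L=f^*Y=\sum b_iE_i.
\]
The $a_i$ and $b_i$ are nonnegative integers, and $a_i=0$ if $E_i$ is not exceptional.
Let $I$ be the set of $i$ such that $E_i$ is exceptional or $b_i\geq2$. Thus $(a_i,b_i)=(0,1)$ for $i\notin I$.
By construction, $f(E_i)\subseteq\Bs|H|$ if $i\in I$ and $b_i>0$.
We claim that
\begin{equation}\label{claim}
b_i\leq a_i\quad\text{for all }i\in I.
\end{equation}

Suppose not. Then
\[
c=\min\Bigl\{\frac{a_i+1}{b_i}\ \Big|\ i\in I,\ b_i>0\Bigr\}\leq1,
\]
and $a_i-cb_i\geq-1$ for all $i$. Put $s=n-3-c\geq0$.
Choose rational numbers $p_i$, positive for $i\in I$ and zero otherwise, such that $L-\sum p_iE_i$ is ample.
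Since ampleness is an open condition, we may assume that the ratios $p_i/b_i$, for $i\in I$ with $b_i>0$, are distinct.
Among the indices in $I$ that attain $c$, let $0$ be the one with the largest ratio $\tau=p_0/b_0$.
Put $E=E_0$ and $W=f(E)\subseteq\Bs|H|$.

For small rational $\varepsilon>0$, consider
\[
G=\sum\bigl(a_i-cb_i+\varepsilon(\tau b_i-p_i)\bigr)E_i.
\]
The coefficient of $E$ is $-1$.
The other coefficients are greater than $-1$, because $\tau b_i>p_i$ whenever $i\neq0$ and $a_i-cb_i=-1$.
The nonexceptional $E_i$ have negative coefficients.
So $G=A-E-B$, where $A$ is an effective exceptional divisor, $B$ is a fractional boundary, and neither contains $E$. Moreover
\begin{equation}\label{ample}
A-E-K_{X'}-B-(s-\varepsilon)L\equiv\varepsilon\Bigl((1+\tau)L-\sum p_iE_i\Bigr)\quad\text{is ample.}
\end{equation}
Theorem \ref{KV} gives $R^1f_*\cO_{X'}(A-E)=0$ and $H^1(X',L+A-E)=0$.
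By the first vanishing and Lemma \ref{normal}, $W$ is normal and $f_*\cO_E(A)=\cO_W$.
By the second, the restriction map
\[
H^0(X,H)=H^0(X',L+A)\longrightarrow H^0(E,(L+A)|_E)=H^0(W,H)
\]
is onto. Since $W\subseteq\Bs|H|$, it follows that $H^0(W,H)=0$.

Let $d=\dim W$. If $E$ is exceptional, then $d\leq n-2$ and $s\geq d-2$.
If not, then $d=n-1$ and $c=1/b_0\leq1/2$, so $s\geq d-5/2$.
In both cases $s>d-3$.
Restricting \eqref{ample} to $E$, we see that Proposition \ref{nonvan} applies to $E\to W$, with $A|_E$ and $B|_E$.
It gives $H^0(W,H)\neq0$. This contradiction proves \eqref{claim}.

By \eqref{claim}, $Y$ is reduced and
\[
K_{X'}+Y'=f^*(K_X+Y)+A',
\]
where $A'=\sum_{i\in I}(a_i-b_i)E_i$ is effective and exceptional.
As $f$ is birational, Theorem \ref{KV} gives $R^1f_*\cO_{X'}(A'-Y')=0$, so $Y$ is normal by Lemma \ref{normal}.
It is connected because it is ample, hence it is irreducible.
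Now $Y'\to Y$ is a resolution, and adjunction gives $K_{Y'}=f^*K_Y+A'|_{Y'}$ with $A'|_{Y'}\geq0$.
Thus $Y$ has canonical singularities.
\end{proof}

\end{document}
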